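# Spectator scattering and weak annihilation in $B_{d,s}\to D_{d,s}P$ decays for an arbitrary light-front wavefunction

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the order-$\Lambda/m_b$ spectator scattering amplitude in $B_{d,s}\to D_{d,s}P$ decays from one-gluon exchange between two-particle states. The transverse momentum and mass of the spectator and the non-locality of the gluon field are kept exactly. For every rotationally invariant wavefunction, the six-dimensional integral reduces to a formula containing only the leading-twist distribution amplitude. Its real part lowers the color-allowed amplitude whenever the distribution amplitude has a single peak. It also obeys a shape-independent bound, by which this mechanism could explain the measured deficit only for a coupling $\alpha_s\gtrsim2$. The same kernel governs weak annihilation, which comes out about eighty times larger than in the earlier holographic estimate and of the order observed in $\bar B^0\to D_s^+K^-$.

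## 1 Introduction

The decays $\bar B^0\to D^+K^-$ and $\bar B_s\to D_s^+\pi^-$ factorize in the heavy-quark limit [2,3], and their hard kernels are known to two loops [4]. The measured amplitudes nevertheless lie about $16\%$ below the predictions [5]. A recent analysis confirms that power corrections near $-15\%$ would be needed to remove the tension [6].

Beneke, Buchalla, Neubert and Sachrajda expressed the one-gluon correction of order $\Lambda/m_b$ through a non-local operator, with the gluon field integrated along the path of the light meson [2]. Estimates of this effect disagree even in sign. Bordone *et al.* obtain $-(0.06\text{–}0.6)\%$ from a light-cone sum rule [5]. Blok and Shifman [7] and Piscopo and Rusov [8], who take the gluon field at the weak vertex, obtain a larger positive correction, in the latter case with very large errors.

Chang, Xu and Chen [1] evaluated spectator scattering (SS) and weak annihilation (WA) with a light-front holographic wavefunction, and found a shift of $-0.7\%$ in the branching fractions. Their result refers to one wavefunction and treats the spectator as collinear. The gluon exchanged in SS is soft, however, so the spectator's transverse momentum and mass enter its propagator at leading order.

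In this paper we remove both restrictions. We obtain the SS amplitude in closed form, including its strong phase, and derive its sign and upper bounds for whole classes of wavefunctions. To our knowledge these results are new. The leading WA term is a two-particle evaluation of the mechanism of Mantry, Pirjol and Stewart [9], and its kernel is contained in Ref. [1]. What we add there is its evaluation and its relation to SS.

As in Ref. [1], we keep two-particle states and one exchanged gluon. Our bounds concern this mechanism and are not bounds on all power corrections in QCD.

Section 2 sets up the wavefunction. Section 3 gives the amplitudes, their properties and numerical values, and section 4 summarizes. The main integral is performed in the appendix.

## 2 Decay constant and distribution amplitude in the heavy-quark limit

Let the meson have velocity $v$, and let its spectator $\bar q_s$ have mass $m$ and on-shell momentum $l$. For a light-like vector $n$ with $n\cdot v=1$, define

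$$
\varepsilon=v\cdot l,\qquad \bar\varepsilon=\varepsilon+m,\qquad \omega=n\cdot l,\qquad [dl]=\frac{d^3l}{2\pi l^0}=d\varepsilon\,d\omega\,\frac{d\varphi}{2\pi}.
$$

We write $\hat a=a_\mu\gamma^\mu$. With the Melosh spin structure used in Ref. [1], a rotationally invariant state is described by one real function $\psi(\varepsilon)$:

$$
\langle0|\bar q_{s\alpha}(y)b_\beta(0)|\bar B\rangle=-\frac{if_Bm_B}{4}\int[dl]\,\psi\,e^{-il\cdot y}(W\gamma_5)_{\beta\alpha},\qquad W=(1+\hat v)(\hat l+m),
\tag{1}
$$

with $\int[dl]\,\bar\varepsilon\psi=1$. For $m=0$ this is the on-shell representation of Ref. [10]. We take $m>0$ and $\psi$ smooth and rapidly decreasing, and treat the massless and static spectators as limits.

The leading-twist distribution amplitude (DA) is

$$
\phi(\omega)=(\omega+m)\,\chi\Big(\frac{\omega^2+m^2}{2\omega}\Big),\qquad \chi(\varepsilon)=\int_\varepsilon^\infty\psi,\qquad \frac1{\lambda_B}=\int_0^\infty\frac{d\omega}{\omega}\phi(\omega).
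\tag{2}
$$

By heavy-quark symmetry the $D$ meson has the same $\psi$, and $F^2=f_B^2m_B=f_D^2m_D$. Primes denote $D$-meson quantities, with $\omega'=n\cdot l'/n\cdot v'$ and $W'=(\hat l'+m)(1+\hat v')$. For a vector or axial matrix $\Gamma_2$, Eq. (1) gives the two-particle matrix element

$$
\langle D|[\bar c\,\Gamma_1b](0)\,\bar q_s(y)\Gamma_2q_s(y')|\bar B\rangle=-\frac{f_Bf_Dm_Bm_D}{16N_c}\int[dl][dl']\,\psi\psi'\,e^{il'\cdot y'-il\cdot y}\,{\rm Tr}[\Gamma_1W\Gamma_2W'].
\tag{3}
$$

Two color-octet currents give an extra factor $C_F$.

The holographic wavefunction of Ref. [1] is rotationally invariant when its two scales coincide, $\eta=\kappa$. Since the squared invariant mass tends to $m_Q^2+2m_Q\varepsilon$, it becomes

$$
\psi\propto\frac{e^{-\bar\varepsilon/\varepsilon_0}}{\sqrt{\bar\varepsilon}},\qquad \phi\propto(\omega+m)\,{\rm erfc}\frac{\omega+m}{\sqrt{2\omega\varepsilon_0}},\qquad \varepsilon_0=\frac{\kappa^2}{m_Q}.
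\tag{4}
$$

A finite width requires $\kappa^2\propto m_Q$ [11]. At fixed $\kappa$ the DA collapses to the static form $\delta(\omega-m)$ [12].

The DA (4) has a single peak for every $m$. Indeed, $\phi'$ has the sign of $1-(1-m/\omega)\,\bar\varepsilon\psi/\chi$, which is positive for $\omega<m$. For $\omega>m$, both $1-m/\omega$ and $\bar\varepsilon\psi/\chi$ increase with $\omega$.

We need two further properties of a general $\psi$.

(i) *Normalization.* Put $D\to B$, $\Gamma_1=\hat v$, $\Gamma_2=\gamma^0$ in Eq. (3) and integrate $y=y'$ over space. The two-particle probability $Z\le1$ and the mean spectator energy $\langle\varepsilon\rangle$ are then

$$
Z=\frac{2\pi^2F^2}{N_c}\int[dl]\,\bar\varepsilon\psi^2,\qquad Z\langle\varepsilon\rangle=\frac{2\pi^2F^2}{N_c}\int[dl]\,\varepsilon\bar\varepsilon\psi^2 .
$$

They constrain the DA through a Hardy-type inequality,

$$
F^2\int_0^\infty\frac{d\omega}{\omega}\phi^2\le\frac{4N_c}{3\pi^2}Z\langle\varepsilon\rangle .
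\tag{5}
$$

To prove it, let $p=|\mathbf l|$ and $\chi_p=d\chi/dp$. Then $\int\phi^2d\omega/\omega=4\int dp\,\bar\varepsilon\chi^2$ and $\int[dl]\,\varepsilon\bar\varepsilon\psi^2=2\int dp\,\bar\varepsilon\varepsilon^2\chi_p^2$. Expanding $\int dp\,\bar\varepsilon(\varepsilon\chi_p+p\chi/\varepsilon)^2\ge0$ and integrating the cross term by parts gives

$$
\int dp\,\bar\varepsilon\varepsilon^2\chi_p^2\ge\int dp\Big(\varepsilon+\frac{m^3}{\varepsilon^2}\Big)\chi^2\ge\frac34\int dp\,\bar\varepsilon\chi^2 .
$$

The last step uses $\varepsilon+m^3/\varepsilon^2-\frac34\bar\varepsilon=\bar\varepsilon(\varepsilon-2m)^2/(4\varepsilon^2)$.

(ii) *Hyperfine splitting.* One-gluon exchange also produces $\mu_G^2\simeq\frac34(m_{B^*}^2-m_B^2)$. The appendix shows that

$$
\frac{\pi\alpha_sC_F}{N_c}F^2=c_G\,\mu_G^2\lambda_B .
\tag{6}
$$

Here $c_G=1/2$ for $m=0$ and $c_G=1$ for a static spectator. For any $m$ and any $\psi\ge0$, one has $0<c_G\le1$.

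## 3 Application in $B\to DP$ decays

The weak Hamiltonian is proportional to $(C_1+C_2/N_c)O_0+2C_2O_8$, where $O_{0,8}$ are the singlet and octet products of the $\bar cb$ and $\bar du$ (or $\bar su$) currents. The light meson has momentum $q=En$, and we set $r=m_D/m_B=e^{-\theta}$, so that $n\cdot v'=1/r$.

In the normalization of Ref. [1], the amplitude is proportional to $f_PF_0(m_B^2-m_D^2)(\alpha_1+\delta\alpha_1+\beta_1)$. Here $F_0$ is the $B\to D$ form factor, $\alpha_1$ is the leading-power coefficient, and

$$
\delta\alpha_1=C_2\,\mathcal N H_1,\qquad \beta_1=C_1\,\mathcal N A_1,\qquad \mathcal N=\frac{\pi\alpha_sC_F}{N_c^2}\,\frac{f_Bf_D}{F_0(m_B^2-m_D^2)} .
\tag{7}
$$

The WA term $\beta_1$ is absent in $\bar B^0\to D^+K^-$ and $\bar B_s\to D_s^+\pi^-$. We take the light-meson DA $\Phi_P(x)$ to be symmetric, which is exact for the pion in the isospin limit, and write $\langle x^{-1}\rangle=\int dx\,\Phi_P/x$.

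Our main result is that, at order $\Lambda/m_b$ and for any $\psi$ and $m$,

$$
H_1=-m_Bm_D\langle x^{-1}\rangle\left[\int\frac{d\omega\,d\omega'}{\omega\omega'}\,\phi(\omega)\phi(\omega')\,T+4\pi i\int[dl]\,\chi(v\cdot l)\chi(v'\cdot l)\right],
\tag{8}
$$

$$
A_1=-m_Bm_D\langle x^{-1}\rangle\int\frac{d\omega\,d\omega'}{\omega\omega'}\,\phi(\omega)\phi(\omega')\,\frac{1+T}{2},\qquad T=\frac{r\omega+\omega'}{r\omega-\omega'-i0}.
\tag{9}
$$

By Eq. (2), $\chi$ is determined by $\phi$, so both amplitudes depend only on the DA and $m$.

**Spectator scattering.** Project the light pair with $c_P\,\hat q\gamma_5\,\Phi_P(x)/N_c$, so that $\langle O_0\rangle=4c_PF_0(m_B^2-m_D^2)$. With the quark–gluon vertex $ig\gamma^\rho T^a$, absorption of a gluon of momentum $k=l-l'$ turns the octet light current into

$$
-\frac{gc_P}{2N_c}\int dx\,\Phi_P\left\{\frac{{\rm Tr}[\hat q\hat A^a(x\hat q-\hat k)\gamma_\mu(1-\gamma_5)]}{(xq-k)^2+i0}+\frac{{\rm Tr}[\hat q\gamma_\mu(1-\gamma_5)(\hat k-\bar x\hat q)\hat A^a]}{(\bar xq-k)^2+i0}\right\},
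$$

where $\bar x=1-x$. After $x\leftrightarrow\bar x$ in the second term, the parts without $\gamma_5$ cancel. For soft $k$, the remainder is the vertex of Ref. [2],

$$
\frac{gc_P\langle x^{-1}\rangle}{2N_c}\,\frac{{\rm Tr}[\hat q\hat A^a\hat k\gamma_\mu\gamma_5]}{q\cdot k-i0}.
$$

We contract it with the heavy current using

$$
\gamma^\mu(1-\gamma_5)\,{\rm Tr}[\hat q\gamma_\rho\hat k\gamma_\mu\gamma_5]=2(\hat q\gamma_\rho\hat k-\hat k\gamma_\rho\hat q)(1-\gamma_5),
$$

insert the spectator's field $A^a_\rho=g\,\bar q_s\gamma_\rho T^aq_s/k^2$, and apply Eq. (3). The remaining $\gamma_5$ term is odd under reflection in a plane containing the decay axis, so it drops out. This gives

$$
H_1=-m_Bm_D\langle x^{-1}\rangle\int[dl][dl']\,\psi\psi'\,\frac{2\,n\cdot V}{k^2\,(n\cdot k-i0)},
\tag{10}
$$

$$
n\cdot V=\frac1{16}{\rm Tr}\big[(\hat n\gamma_\rho\hat k-\hat k\gamma_\rho\hat n)W\gamma^\rho W'\big].
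$$

The full gluon propagator is retained. The appendix evaluates Eq. (10) without further approximation and obtains Eq. (8).

**Weak annihilation.** The leading diagram has the gluon emitted by the incoming spectator [9]. Emission from a heavy quark involves a hard propagator. For emission from the outgoing $\bar u$, the leading numerator vanishes by the Dirac equation.

Set $L=n\cdot l=\omega$ and $L'=n\cdot l'=\omega'/r$. The gluon and quark denominators are $2xEL'$ and $2xE(L'-L)+i0$. Using

$$
\gamma^\rho\,\hat q\gamma_\mu(1-\gamma_5)\,\hat q\gamma_5\,\gamma_\rho=-4q_\mu\hat q(1-\gamma_5),
$$

the $O_0$ diagram reduces to

$$
-\frac{g^2c_PC_F\langle x^{-1}\rangle}{N_c}\,\frac{[\bar c\,\hat n(1-\gamma_5)b]\,[\bar q_s\hat n(1-\gamma_5)q_s]}{L'(L'-L+i0)} .
$$

The $O_8$ diagram has relative color factor $-1/(2N_c)$, so the Wilson coefficients combine to $C_1$. The trace in Eq. (3) equals $16(\omega+m)(\omega'+m)/r$. Together with $r\omega/(\omega'-r\omega+i0)=-(1+T)/2$, this yields Eq. (9).

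**Sign and size.** Introduce the distribution of $y=\ln(\omega'/\omega)$,

$$
G(y)=\lambda_B^2\int dz\,\phi(e^z)\phi(e^{z+y}),
$$

which is even and has unit integral. Since $T=-{\rm PV}\coth\frac{y+\theta}2+2\pi i\,\delta(y+\theta)$, Eqs. (8) and (9) become

$$
H_1=\frac{m_Bm_D\langle x^{-1}\rangle}{\lambda_B^2}(\tau-i\rho),\qquad A_1=\frac{m_Bm_D\langle x^{-1}\rangle}{2\lambda_B^2}(\tau-1-i\rho_0),
\tag{11}
$$

where

$$
\tau=\int_0^\infty dy\,\coth\frac y2\,\big[G(y-\theta)-G(y+\theta)\big],
\tag{12}
$$

$$
\rho_0=2\pi G(\theta),\qquad \rho=\rho_0+4\pi\lambda_B^2\int[dl]\,\chi(v\cdot l)\chi(v'\cdot l).
$$

For $m=0$, the last term equals $(\pi/\sinh\theta)\int_{-\theta}^\theta G\,dy$. We find the following.

(i) *If $\phi\ge0$ has a single peak, then $\tau>0$. Since $C_2<0$, it follows that ${\rm Re}\,\delta\alpha_1<0$.*

Such a $\phi(e^z)$ is a positive superposition of indicator functions of nested intervals. The overlap of two nested intervals does not increase as one is shifted away in either direction. Hence $G$ is non-increasing in $|y|$, a standard fact about unimodal densities [13]. The bracket in Eq. (12) is therefore non-negative, and $\coth(y/2)>1$ gives $\tau\ge\int_{-\theta}^{\theta}G\,dy>0$.

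Physically, the $D$ meson recoils away from $P$, so $n\cdot k$ is mostly negative in the propagator of Eq. (10). Taking the gluon field at the weak vertex discards this information.

(ii) *For every wavefunction and every spectator mass,*

$$
|{\rm Re}\,\delta\alpha_1|\le\frac{8C_F}{3N_c}\,|C_2|\,\langle x^{-1}\rangle\sqrt{1+\frac{\theta^2}{\pi^2}}\;\frac{\sqrt{m_Bm_D}}{F_0(m_B^2-m_D^2)}\;\alpha_sZ\langle\varepsilon\rangle .
\tag{13}
$$

Let $\tilde\phi(\nu)=\lambda_B\int d\omega\,\omega^{i\nu-1}\phi(\omega)$. The sine transform of $\coth(y/2)$ is $\pi\coth\pi\nu$, so

$$
\tau=\int_{-\infty}^\infty d\nu\,|\tilde\phi(\nu)|^2\,\sin\nu\theta\,\coth\pi\nu .
\tag{14}
$$

Now $\sin^2\nu\theta\,\coth^2\pi\nu\le1+\theta^2/\pi^2$. Parseval's identity then gives $|\tau|\le2\sqrt{\pi^2+\theta^2}\,\lambda_B^2\int\phi^2d\omega/\omega$. Combining this with Eqs. (5), (7) and (11) proves Eq. (13).

(iii) *The soft coupling and decay constants can be eliminated.* Equation (6) gives

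$$
\delta\alpha_1=C_2\,c_G\,\frac{\langle x^{-1}\rangle\sqrt{m_Bm_D}}{N_cF_0(m_B^2-m_D^2)}\,\frac{\mu_G^2}{\lambda_B}\,(\tau-i\rho).
\tag{15}
$$

*For $m=0$ and any $\psi\ge0$, moreover, $|\tau|<1.47$.*

In this case $\phi/\omega$ is non-increasing, so $\lambda_B\phi/\omega$ is a mixture of uniform densities on intervals $[0,\Omega]$. For two such densities, the average of ${\rm Re}\,T$ is $R(\Omega'/r\Omega)$, where

$$
R(\sigma)=\sigma\ln|1-1/\sigma|-\frac{\ln|1-\sigma|}{\sigma}=-R(1/\sigma).
$$

For $0<\sigma<1$,

$$
0<R(\sigma)=1-\sigma\ln\sigma+\frac\sigma2-\sum_{j\ge1}\frac{2\sigma^{j+1}}{j(j+2)}\le1+\frac1e+\frac3{32}<1.47 .
$$

The bound is nearly sharp at the physical $r$: the triangular DA of Ref. [14] gives $\tau=R(r)=1.45$.

(iv) *SS and WA obey a shape-independent relation,*

$$
{\rm Re}\,H_1-2\,{\rm Re}\,A_1=m_Bm_D\langle x^{-1}\rangle/\lambda_B^2 .
$$

This follows directly from Eq. (11).

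We can compare with the kernels of Ref. [1]. For soft spectators, their $A_1^b$ reduces to Eq. (9). Their $H_1$ reduces to Eq. (11) with $\tau=(1-r^2)/(1+r^2)$ and $\rho=0$, whatever the DA. For a static spectator, we find instead $\tau=(1+r)/(1-r)$. Restoring the omitted terms $l^2+l'^2$ in their gluon denominator changes $1+r^2$ into $(1-r)^2$ and reproduces our value. This checks the sign and normalization of Eq. (8).

**Numerical results.** For the holographic DA (4) with $m=0$, one has $|\tilde\phi|^2=(1+4\nu^2)/[(1+\nu^2)\cosh\pi\nu]$. With $s=e^y$, this gives

$$
\tau=4\,\frac{1-r}{1+r}-\frac3r\ln(1+r)+3r\ln\frac{1+r}{r},
$$

$$
\pi G=\frac{4\sqrt s}{1+s}-3\Big[\frac{1+s}{\sqrt s}-\frac{\arctan\sqrt s}{s}-s\,{\rm arccot}\sqrt s\Big].
$$

For the exponential DA $\phi\propto\omega e^{-\omega/\lambda_B}$ [15], $G=s/(1+s)^2$ and

$$
\tau=\frac{1-r}{1+r}+\frac{2r\theta}{(1+r)^2},\qquad \rho=2\rho_0=\frac{4\pi r}{(1+r)^2}.
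$$

We use $m_B=5.28$ GeV, $m_D=1.87$ GeV, $\langle x^{-1}\rangle=3$, $\mu_G^2=0.36\ {\rm GeV}^2$ and $\lambda_B=0.46$ GeV [16]. From Ref. [5] we take $F_0=0.672$, $|\alpha_1|=1.07$ and, in our basis, $C_1=1.06$ and $C_2=-0.1455$ at $\mu=m_b$. For WA, whose gluon is hard-collinear, we take $\alpha_s=0.35$, $f_B=0.190$ GeV and $f_D=0.212$ GeV.

*Table 1: SS and WA corrections at $\lambda_B=0.46$ GeV. They scale as $1/\lambda_B$ and $1/\lambda_B^2$, respectively.*

| DA | $\tau$ | $\rho_0$ | $\rho$ | $\delta\alpha_1$ | $\beta_1$ |
|---|---|---|---|---|---|
| holographic, $m=0$ | 0.76 | 1.15 | 2.27 | $-0.008+0.025i$ | $-0.007-0.034i$ |
| exponential, $m=0$ | 0.88 | 1.21 | 2.43 | $-0.010+0.027i$ | $-0.004-0.036i$ |
| static, $m=\lambda_B$ | 2.10 | 0 | 0 | $-0.046$ | $0.033$ |

To first order, SS lowers the branching fractions by about $2\%$ for a massless spectator and $9\%$ for a static one. The data require ${\rm Re}\,\delta\alpha_1\approx-0.18$ [5], whereas our bounds read

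$$
|{\rm Re}\,\delta\alpha_1|\le0.105\,\frac{\alpha_sZ\langle\varepsilon\rangle}{\rm GeV}\quad(\text{any }\psi,\ m),
$$

$$
|{\rm Re}\,\delta\alpha_1|\le0.016\,\frac{0.46\ {\rm GeV}}{\lambda_B}\quad(\psi\ge0,\ m=0).
$$

For $\langle\varepsilon\rangle\le0.8$ GeV, no wavefunction reaches the required shift unless $\alpha_s>2$.

The WA amplitude has modulus near $0.035$ in all three cases, compared with $0.43\times10^{-3}$ in Ref. [1]. The latter value is real and involves a cancellation against diagrams of higher order in $\Lambda/m_b$. For a massless spectator, we find that $\beta_1$ is nearly imaginary, so it interferes weakly with the tree amplitude.

The pure-annihilation rate $\mathcal B(\bar B^0\to D_s^+K^-)\approx2.7\times10^{-5}$ [17] provides a test. Normalizing it to the factorized $D^+K^-$ rate $3.26\times10^{-4}$ [5] gives $|\beta_1|\approx0.07$. Including $f_{D_s}/f_D\approx1.18$, we obtain $0.04$ at $\lambda_B=0.46$ GeV and $0.07$ at $\lambda_B=0.35$ GeV.

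These numbers have several limitations:

- Higher Fock states and multi-gluon exchange enter at the same power, and the soft coupling is not small. See Ref. [18] for objections to two-particle approximations.
- Logarithms below $m_b$ are not resummed. Both bounds are proportional to $|C_2|$, which grows at lower scales.
- Corrections in $1/m_c$ and the asymmetry of the kaon DA are omitted.
- For the massless shapes, the measured decay constants with $\lambda_B=0.46$ GeV would give $Z\approx2$. Equation (15) does not use these constants, but the values of $\beta_1$ do and are only indicative.

## 4 Summary

We have evaluated the order-$\Lambda/m_b$ one-gluon corrections to $B_{d,s}\to D_{d,s}P$ for an arbitrary rotationally invariant two-particle wavefunction. Within this approximation:

- The SS amplitude, with its full transverse-momentum dependence and strong phase, is given by the DA through Eq. (8), for any spectator mass.
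- Its real part reduces the amplitude for every single-peaked DA, including the holographic one.
- Its real part is bounded for every wavefunction by Eq. (13), and cannot account for the observed deficit at moderate coupling.
- WA is controlled by the same kernel and has the order of magnitude seen in $\bar B^0\to D_s^+K^-$.

## Appendix: the spectator scattering amplitude $H_1$

**The trace.** Write $W=\bar\varepsilon+\hat a+\Sigma$ and $W'=\bar\varepsilon'+\hat a'-\Sigma'$, with $a=l+mv$ and $\Sigma=\frac12[\hat v,\hat l]$. Then

$$
\gamma_\rho\hat kW\gamma^\rho=4k\cdot a-2(\bar\varepsilon-\Sigma)\hat k .
$$

The $\bar\varepsilon\bar\varepsilon'$ and $\Sigma\Sigma'$ terms are symmetric in $n\leftrightarrow k$ and cancel. The rest is

$$
\begin{aligned}
n\cdot V={}&(k\cdot a)(n\cdot a')-(n\cdot a)(k\cdot a')\\
&+\bar\varepsilon\,[L'\,k\cdot v'-(n\cdot v')(k\cdot l')]-\bar\varepsilon'[L\,k\cdot v-(n\cdot v)(k\cdot l)] .
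\end{aligned}
$$

Use $k\cdot l=-k\cdot l'=k^2/2$, and define $h=\varepsilon l-m^2v$ and $h'=\varepsilon'l'-m^2v'$. Then

$$
\begin{aligned}
n\cdot V={}&\frac{k^2}{2}\big[L+L'+(\varepsilon+2m)\,n\cdot v'+(\varepsilon'+2m)\,n\cdot v\big]\\
&+(k\cdot v')(n\cdot h-\bar\varepsilon\,n\cdot k)-(k\cdot v)(n\cdot h'+\bar\varepsilon'\,n\cdot k).
\end{aligned}
\tag{A1}
$$

Introduce

$$
Y=\frac{2k}{k^2}-\frac nL,\qquad Y'=\frac{2k}{k^2}+\frac n{L'} .
$$

They satisfy $Y\cdot l=Y'\cdot l'=0$, so they are tangent to the two mass shells. Eliminating $k/k^2$ from Eq. (A1) gives

$$
\begin{aligned}
\frac{2\,n\cdot V}{k^2(n\cdot k-i0)}={}&\Big(1+\frac m\omega\Big)\Big(1+\frac m{\omega'}\Big)T-\big(\bar\varepsilon\,v'\cdot Y'+\bar\varepsilon'\,v\cdot Y\big)\\
&+\frac{(n\cdot h)(v'\cdot Y')-(n\cdot h')(v\cdot Y)}{n\cdot k-i0}.
\end{aligned}
\tag{A2}
$$

By Eq. (2), the first term integrates to the first term of Eq. (8).

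**The second term integrates to zero.** It equals

$$
-\frac{2(\bar\varepsilon\,k\cdot v'+\bar\varepsilon'\,k\cdot v)}{k^2}-\frac{\bar\varepsilon}{\omega'}+\frac{\bar\varepsilon'}{\omega}.
$$

The last two pieces cancel because the two wavefunctions are equal. The first is absolutely integrable. It changes sign under the Lorentz transformation exchanging $v$ and $v'$, followed by $l\leftrightarrow l'$.

**The principal value of the third term vanishes.** Fix $l$, and let $\partial'=\partial/\partial l'$. Then $\psi'\,v'\cdot Y'=-Y'\cdot\partial'\chi(v'\cdot l')$.

Extend $Y'$ off shell as $Y'=-k/(k\cdot l')+n/L'$. This keeps $Y'\cdot l'=0$ identically, so we may integrate by parts with the ordinary four-divergence. On shell,

$$
\partial'\cdot k=-4,\qquad k\cdot\partial'(k\cdot l')=-3\,k\cdot l',\qquad k\cdot\partial'(n\cdot k)=-n\cdot k .
$$

The part proportional to $n$ has no divergence because $n^2=0$. Therefore

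$$
\partial'\cdot\frac{Y'}{n\cdot k}=-\frac{-4+3+1}{(k\cdot l')(n\cdot k)}=0 .
$$

The integral over $|L'-L|>\delta$ thus reduces to the difference of the fluxes through the planes $L'=L\pm\delta$. We have $[dl']=dL'\,d^2l'_\perp/(2\pi L')$ and $n\cdot Y'/(n\cdot k)=2/k^2$, so each flux is

$$
-\frac1{\pi L}\int d^2l'_\perp\,\frac{\chi(v'\cdot l')}{|\mathbf l'_\perp-(L'/L)\,\mathbf l_\perp|^2+m^2\delta^2/L^2}.
$$

For smooth $\chi$, the two fluxes differ by $O(\delta\ln\delta)$, which tends to zero. The $Y$ term is treated in the same way, integrating over $l$ first.

**The absorptive part of the third term.** On the plane $L'=L$, the field $Y'$ is tangent to the plane, with

$$
\mathbf Y'_\perp=\frac{2(\mathbf l'_\perp-\mathbf l_\perp)}{|\mathbf l'_\perp-\mathbf l_\perp|^2},\qquad \nabla'_\perp\cdot\mathbf Y'_\perp=4\pi\,\delta^2(\mathbf l'_\perp-\mathbf l_\perp).
$$

Hence

$$
\int[dl']\,\delta(n\cdot k)\,\psi'\,v'\cdot Y'=\frac{2\chi(v'\cdot l)}{L},\qquad \int[dl]\,\delta(n\cdot k)\,\psi\,v\cdot Y=-\frac{2\chi(v\cdot l')}{L'} .
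$$

Since $n\cdot h/L=v\cdot(l-m^2n/L)$, and likewise for $h'$, the $i\pi\delta(n\cdot k)$ terms add up to

$$
-2\pi i\int[dl]\,\Big(l-\frac{m^2n}{L}\Big)\cdot\partial\,\big[\chi(v\cdot l)\chi(v'\cdot l)\big]=4\pi i\int[dl]\,\chi(v\cdot l)\chi(v'\cdot l).
$$

In the last step we used that the tangent field $l-l^2n/L$ has divergence $2$. This completes the derivation of Eq. (8).

**The hyperfine splitting.** The magnetic term $-(g/4m_b)\,\bar b[\hat A,\hat k]b$ in the Lagrangian lowers $m_B$ by $\mu_G^2/(2m_b)$. Between static spinors, $[\gamma_\rho,\hat k]=\hat v\gamma_\rho\hat k-\hat k\gamma_\rho\hat v$. Equation (A1) was derived without using $n^2=0$, so we may set $n=v=v'$ in it. With Eq. (3), this gives

$$
\mu_G^2=\frac{\pi\alpha_sC_FF^2}{N_c}\int[dl][dl']\,\psi\psi'\Big[\bar\varepsilon+\bar\varepsilon'+\frac{2m(\varepsilon-\varepsilon')^2}{-k^2}\Big].
$$

The first two terms integrate to $2\int[dl]\,\psi$, while $1/\lambda_B=\int[dl]\,\psi\,(1+m/\omega)$. For $m=0$, this gives $c_G=1/2$.

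For $\psi\ge0$, the last term in the bracket contributes non-negatively. The angular average of $m/\omega$ is $\zeta/\sinh\zeta\le1$, where $\varepsilon=m\cosh\zeta$. Thus $2\int[dl]\,\psi\ge1/\lambda_B$ and $c_G\le1$, with equality in the static limit. This proves Eq. (6).
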